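\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{prob}{Problem}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{remark}[thm]{Remark}

\def\su{\subseteq}
\def\bQ{{\mathbb Q}}
\def\bZ{{\mathbb Z}}
\def\bP{{\mathbb P}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cS{{\mathcal S}}
\def\cHom{{\mathcal H}om}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Num}{Num}

\begin{document}

\title{Existence of Semistable Sheaves\\ on Irregular Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the Chern characters of slope semistable sheaves on every irregular complex projective surface of Kodaira dimension at most $0$, minimal or not, and for every polarization. The criterion is a finite numerical test. The resulting sharp Bogomolov inequality is computed by the Delaunay decomposition of a lattice, but it does not decide existence on its own: there can be semistable sheaves of class $2v$ and none of class $v$. For irregular surfaces of Kodaira dimension $1$, we reduce the problem to polarizations near the fiber class, and we solve it for fibrations with a section and integral fibers.
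\end{abstract}

\tableofcontents

\section{Introduction}

Let $S$ be a smooth complex projective surface with an ample divisor $H$. This paper is about which moduli spaces of sheaves on $(S,H)$ are non-empty. By a \emph{class} we mean a triple $v=(r,c_1,\ch_2)$ with $r$ a positive integer, $c_1\in\Num(S)$ and $c_1^2/2-\ch_2\in\bZ$. We write
$$\nu(v)=\frac{c_1}{r},\qquad \Delta(v)=\frac{\nu(v)^2}{2}-\frac{\ch_2}{r},\qquad \mu_D(v)=\nu(v).D$$
for its total slope, its discriminant, and its slope with respect to a divisor $D$. A semistable sheaf satisfies the Bogomolov inequality $\Delta\geq0$, and for fixed $r$ and $c_1$ semistable sheaves exist once $\Delta$ is large. The classical existence problem concerns the range in between.

\begin{prob}
Determine the classes of the $\mu_H$-semistable sheaves on $S$.
\end{prob}

On a minimal abelian or bielliptic surface, $\Delta\geq0$ is the only condition. This fails after a single blow-up, and the answer then depends on $H$.

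Throughout, $S$ is irregular (that is, $h^1(\cO_S)>0$) and not of general type. Fix a birational morphism $p:S\to S_0$ onto a minimal surface, and let $e_1,\dots,e_n$ be the total transforms of the exceptional curves of the successive blow-ups. We attach a nef class $N$ to $(S,H)$ as follows.
\begin{itemize}
\item If $\kappa(S)=-\infty$ or $1$, then $N=f$ is the class of a fiber of the ruling or of the elliptic fibration $\pi:S\to C$.
\item If $\kappa(S)=0$, then $N=p^*p_*H$.
\end{itemize}
When $\kappa(S)\leq0$, we call a class $v$ \emph{basic} if
$$\Delta(v)\geq\frac12\sum_{j=1}^n\epsilon_j(1-\epsilon_j),\qquad\text{where $\epsilon_j$ is the fractional part of $\nu(v).e_j$,}$$
and if in addition $\nu(v).f\in\bZ$ when $\kappa(S)=-\infty$. Our main result is the following.

\begin{thm}\label{main}
Let $S$ be an irregular surface with $\kappa(S)\leq0$, and let $H$ be any ample divisor. There is a $\mu_H$-semistable sheaf of class $v$ if and only if $v=v_1+\dots+v_m$ for basic classes $v_i$ such that $\mu_N(v_1)>\dots>\mu_N(v_m)$ and
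\begin{equation}\label{partial}
\mu_H(v_1+\dots+v_k)\leq\mu_H(v)\qquad\text{for all }k.
\end{equation}
If $H$ is generic for $v$, this also holds if and only if the moduli space of Gieseker semistable sheaves of class $v$ is non-empty.
\end{thm}

In particular, the answer depends only on the lattice $\Num(S)$ and the classes $H,N,e_j$. Once $H$ is ample, the position of the blown-up points plays no role. Only finitely many decompositions have to be tested (Remark \ref{finite}).

In Theorem \ref{delaunay} we deduce the smallest discriminant of a semistable sheaf of any given total slope. Such sharp bounds are known on few surfaces; see \cite[Remark 3.3]{FLZ}. Section \ref{example} shows that existence is not a function of $\nu$ and $\Delta$ alone.

Theorem \ref{main} follows from a reduction that also holds in Kodaira dimension $1$. Let $\cS_\infty$ be the set of classes of the sheaves that are $\mu_{H+tN}$-semistable for all $t\gg0$.

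\begin{thm}\label{reduction}
Let $S$ be an irregular surface that is not of general type, and let $H$ be any ample divisor. There is a $\mu_H$-semistable sheaf of class $v$ if and only if $v=v_1+\dots+v_m$ with $v_i\in\cS_\infty$, where the pairs $(\mu_N(v_i),\mu_H(v_i))$ are lexicographically non-increasing and \eqref{partial} holds.
\end{thm}

Theorem \ref{elliptic} makes this explicit for elliptic surfaces with a section and integral fibers. For the other surfaces of Kodaira dimension $1$ we prove only the reduction, and do not determine $\cS_\infty$.

The problem was solved for $\bP^2$ by Dr\'ezet and Le Potier \cite{DL}, and for Hirzebruch surfaces by Coskun and Huizenga \cite{CH}. Minimal abelian surfaces were treated by Mukai and Yoshioka \cite{Mukai,Yab}, and minimal bielliptic surfaces by Nuer \cite{Nuer}; we use these results. For elliptic surfaces, see \cite{Br,Yell}, where the polarization is near $f$ and the rank is prime to the fiber degree.

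The closest work to ours is Yoshioka's. He solved the problem on geometrically ruled surfaces of genus $g\geq1$ with invariant $e>2g-2$ \cite[Proposition 4.1]{Yruled}, and on all those of genus $1$ \cite[Proposition 2.9]{Ygenus1}. The strategy of showing that non-emptiness persists as the polarization moves away from the fiber class is due to him. He proves this by counting dimensions in smooth families, which is possible because $K_S.H<0$ in those cases. On a non-minimal surface of Kodaira dimension $0$, however, $K_S.H>0$ for every $H$. We use no deformation theory. Instead, we repeatedly replace two Harder-Narasimhan factors by a non-split extension in the opposite order, and we prove a non-vanishing theorem for $H^1$ that supplies these extensions.

Section \ref{slope} fixes the notation and describes the ray of polarizations $H+tN$. Section \ref{prelims} contains the two tools just mentioned. We prove Theorem \ref{reduction} in Section \ref{red}, and Theorem \ref{main} and its consequences in Section \ref{kappa0}. Section \ref{kappa1} treats elliptic surfaces.

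\section{Slope stability}\label{slope}

We first recall some standard facts, and then restrict to a single ray in the ample cone.

\subsection{General definitions}

Let $D\neq0$ be a nef rational class. A torsion-free sheaf $E$ is $\mu_D$-\emph{semistable} if $\mu_D(F)\leq\mu_D(E)$ for all $0\neq F\su E$. We use the same definition for a lexicographically ordered pair $(\mu_D,\mu_H)$. The slopes of the subsheaves of $E$ are bounded above and have bounded denominators, so Harder-Narasimhan filtrations exist in both cases.

For ample $D$, we use the following facts.
\begin{itemize}
\item A $\mu_D$-semistable sheaf has $\Delta\geq0$ \cite[Theorem 3.4.1]{HL}.
\item If $A$ and $B$ are $\mu_D$-semistable, then so is $\cHom(A,B)$ \cite[Theorem 3.1.4]{HL}.
\item The pullback of a semistable bundle under a fibration $S\to C$ is $\mu_D$-semistable. Indeed, it is semistable on a general curve in a large multiple of $D$, by \cite[Lemma 3.2.2]{HL}.
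\end{itemize}

Passing to a subsheaf of colength $\ell$ preserves slope semistability and lowers $\ch_2$ by $\ell$. Finally, if $v=\sum v_i$, and $r_i$ is the rank of $v_i$, then
\begin{equation}\label{disc}
2r\Delta(v)=\sum_i r_i\left(2\Delta(v_i)-(\nu(v_i)-\nu(v))^2\right).
\end{equation}

\subsection{The class $N$}\label{types}

The pair $(S,N)$ is always of at least one of the following types.
\begin{description}
\item[Type I.] $N=f$ is the fiber class of a fibration $\pi:S\to C$ with $g(C)\geq1$, whose general fiber has genus $0$ or $1$.
\item[Type II.] $\chi(\cO_S)=0$, the class $N$ is trivial on the curves contracted by $p$, and $K_S\equiv cN+R$, where $c\geq0$ and $R\geq0$ is supported on those curves.
\end{description}
If $\kappa(S)=-\infty$, it is of Type I. If $\kappa(S)=0$, it is of Type II and $N^2>0$. If $\kappa(S)=1$, it is of Type I unless $C=\bP^1$. In that case the line bundle $R^1\pi_*\cO_S$, whose degree is $-\chi(\cO_S)\leq0$, has a non-zero section because $S$ is irregular. So $\chi(\cO_S)=0$, and the canonical bundle formula gives Type II.

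\subsection{Walls on the ray $H+tN$}

For $t\geq0$, set $H_t=H+tN$ and $\mu_t=\mu_{H_t}$. For a torsion-free sheaf $E$, let $\mu_t^{\max}(E)$ be the largest $\mu_t$-slope of a non-zero subsheaf. Let $I(E)$ be the set of $t\geq0$ for which $E$ is $\mu_t$-semistable.

\begin{lem}\label{ray}
Let $E$ be a torsion-free sheaf.
\begin{enumerate}
\item The function $t\mapsto\mu_t^{\max}(E)$ is the maximum of finitely many affine functions with rational coefficients. In particular, $I(E)$ is empty or a closed interval whose finite endpoints are rational.
\item For rational $t>0$, the sheaf $E$ is $(\mu_t,\mu_H)$-semistable if and only if $I(E)$ contains $[t-\epsilon,t]$ for some $\epsilon>0$.
\item The sheaf $E$ is $(\mu_N,\mu_H)$-semistable if and only if $I(E)$ is unbounded.
\end{enumerate}
\end{lem}

\begin{proof}
Let $r=\rk E$. The pairs $(\mu_H(F),\mu_N(F))$ for $0\neq F\su E$ lie in $\frac1{r!}\bZ^2$, and both coordinates are bounded above. Hence there are finitely many of these pairs such that every pair is dominated coordinatewise by one of them.

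All the slopes in the statement are non-decreasing in both coordinates, so their maxima can be computed on this finite set. This gives (1) and (3). It also gives (2), because $H_s=\frac stH_t+(1-\frac st)H$.
\end{proof}

The next lemma is the usual local finiteness of walls \cite[Section 4.C]{HL}.

\begin{lem}\label{walls}
Fix a class $v$ and a number $T$. As $E$ ranges over the torsion-free sheaves of class $v$, only finitely many $t\leq T$ occur as the left endpoint of $I(E)$.
\end{lem}

\begin{proof}
If $t>0$ is such an endpoint, there is a saturated $F\su E$ with $\mu_t(F)=\mu_t(E)$ and $\mu_H(F)>\mu_H(E)$. Set $\xi=\nu(F)-\nu(E)\in\frac1{r!}\Num(S)$. The sheaves $F$ and $E/F$ are $\mu_t$-semistable, so $-\xi^2\leq2r\Delta(v)$ by \eqref{disc}. Since $\xi.H_t=0$ and $t\leq T$, the Hodge Index Theorem confines $\xi$ to a finite set. Finally, $\xi$ determines $t$, because $\xi.H\neq0$.
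\end{proof}

\section{Preliminaries on extensions}\label{prelims}

Reversing the order of two Harder-Narasimhan factors by a non-split extension is a familiar way to improve a bundle on a curve or a representation of a quiver. We show that on $S$ this process terminates, and that the required extensions exist.

\subsection{Exchanging Harder-Narasimhan factors}

Let $D$ be either $N$ or $H_t$ with $t>0$ rational.

\begin{defi}
Let $E$ be $\mu_D$-semistable, and let $E_1,\dots,E_m$ be its Harder-Narasimhan factors for $(\mu_D,\mu_H)$. They have the same $\mu_D$-slope, and $\mu_H(E_1)>\dots>\mu_H(E_m)$. Given $i<j$ and a non-split extension
$$0\longrightarrow E_j\longrightarrow E'\longrightarrow E_i\longrightarrow0,$$
we say that $E'\oplus\bigoplus_{k\neq i,j}E_k$ is obtained from $E$ by an \textbf{exchange}.
\end{defi}

The new sheaf is again $\mu_D$-semistable, and it has the same class as $E$.

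\begin{lem}\label{exchange}
There is no infinite sequence of exchanges.
\end{lem}

\begin{proof}
Set $Q(E)=\sum_k\rk(E_k)\mu_H(E_k)^2$. This number lies in $\frac1{r!}\bZ_{\geq0}$, where $r=\rk E$, and it is additive on direct sums.

Let $a=\mu_H(E_i)$ and $b=\mu_H(E_j)$. Every Harder-Narasimhan factor $G$ of $E'$ has $b\leq\mu_H(G)\leq a$. Since $E'$ and $E_i\oplus E_j$ have the same rank and degree,
$$Q(E_i)+Q(E_j)-Q(E')=\sum_G\rk(G)\,(a-\mu_H(G))\,(\mu_H(G)-b)\geq0.$$
Thus $Q$ would be eventually constant along an infinite sequence.

Suppose that an exchange preserves $Q$. Then $E'$ has exactly two factors, $E_i'\su E'$ and $E_j'=E'/E_i'$, with the same ranks and slopes as $E_i$ and $E_j$. The kernel of $E_i'\to E_i$ is either zero or has the same pair of slopes as $E_i$. It lies in $E_j$, so it is zero.

Hence $E_i'$ is a subsheaf of $E_i$ with the same rank and $H$-degree, and so it has finite colength $\ell$. We have $\ell>0$ because the extension does not split. The exchange therefore lowers $\ch_2(E_i)$ by $\ell$, raises $\ch_2(E_j)$ by $\ell$, and preserves the rank and first Chern class of every factor.

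So, while $Q$ is constant, the vector $(\ch_2(E_1),\dots,\ch_2(E_m))$ strictly decreases in the lexicographic order. Its entries are half-integers with a fixed sum. They are bounded above by the Bogomolov inequality, which applies by Lemma \ref{ray}. The vector can thus take only finitely many values.
\end{proof}

\subsection{A non-vanishing theorem}

We need a version of the Hodge Index Theorem for sheaves. The proof is an induction on the rank, in which the polarization moves until a Harder-Narasimhan factor can be removed. This device is standard; for its form in Bridgeland stability, see \cite[Lemma 6.3]{ABCH} and \cite[Section 4.3]{AM}.

\begin{lem}\label{hodge}
Let $U\neq0$ be a torsion-free sheaf whose non-zero torsion-free quotients all have $\mu_N\geq0$. Assume that $\mu_s^{\max}(U)<0$ for some rational $s\geq0$. Then $\ch_2(U)\leq0$, and the inequality is strict if $\mu_N(U)>0$ or $N^2>0$.
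\end{lem}

\begin{proof}
Suppose first that $\mu_N(U)=0$, so that $U$ is $\mu_N$-semistable. Each Harder-Narasimhan factor $G$ of $U$ for $(\mu_N,\mu_H)$ has $c_1(G).N=0$ and is $\mu_t$-semistable for $t\gg0$. The Bogomolov inequality and the Hodge Index Theorem give
$$2\rk(G)\ch_2(G)\leq c_1(G)^2\leq0.$$
Since $\mu_s(U)<0$, some $c_1(G)$ is non-zero in $\Num(S)$. If $N^2>0$, it has negative square.

Now suppose that $\mu_N(U)>0$, and argue by induction on the rank. As $\mu_t^{\max}(U)$ tends to $+\infty$, Lemma \ref{ray} gives a rational $t>s$ with $\mu_t^{\max}(U)=0$. Let $F\su U$ be the first step of the $\mu_t$-Harder-Narasimhan filtration. We have $c_1(F).H_t=0$ and $c_1(F).H_s<0$. Hence $c_1(F)^2<0$, and $\ch_2(F)<0$ by the Bogomolov inequality. The quotient $U/F$ is zero or satisfies the hypotheses with $t$ in place of $s$. So $\ch_2(U/F)\leq0$.
\end{proof}

\begin{pro}\label{H1}
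Let $W$ be a torsion-free sheaf with $\mu_s^{\max}(W)<0$ for some rational $s\geq0$. Then $H^1(S,W)\neq0$ in each of the following cases:
\begin{enumerate}
\item $(S,N)$ is of Type I and $\pi_*W\neq0$;
\item $\mu_N(W)>0$;
\item $\mu_N(W)=0$ and $\kappa(S)\leq0$.
\end{enumerate}
\end{pro}

\begin{proof}
(1) Let $V$ be the first step of the Harder-Narasimhan filtration of the bundle $\pi_*W$. Then $\pi^*V$ is $\mu_s$-semistable and has a non-zero map to $W$, so $\deg V<0$. It follows that $\deg\pi_*W<0$. Since $g(C)\geq1$, Riemann-Roch gives $H^1(C,\pi_*W)\neq0$, and this space injects into $H^1(S,W)$.

(2) and (3). In Type I, the restriction of $W$ to a general fiber has positive Euler characteristic, so (1) applies.

Assume that we are in Type II. Let $W^+\su W$ be the step of the $\mu_N$-Harder-Narasimhan filtration made of the factors of slope $\geq0$. It is non-zero, and $\mu_N(W^+)>0$ in case (2). Since $H^0(W/W^+)=0$, we have injections
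$$H^1(S_0,p_*W^+)\hookrightarrow H^1(S,W^+)\hookrightarrow H^1(S,W).$$
It is therefore enough to show that $\chi(p_*W^+)<0$.

Let $U$ be the image of $p^*p_*W^+\to W^+$, so that $p_*U=p_*W^+$. Locally over $S_0$, the sheaf $U$ is a quotient of a trivial bundle. This has two consequences. First, $R^1p_*U=0$, so $\chi(p_*W^+)=\chi(U)$. Second, near any contracted curve $\Gamma$, the line bundle $\det U$ has a section that does not vanish identically on $\Gamma$, so $c_1(U).\Gamma\geq0$.

The sheaves $U$ and $W^+$ agree away from curves on which $N$ is trivial. Hence $\mu_N(U)=\mu_N(W^+)\geq0$, and $U$ satisfies the hypotheses of Lemma \ref{hodge}. We get $\ch_2(U)<0$, using $\mu_N(U)>0$ in case (2) and $N^2>0$ in case (3). Since $\chi(\cO_S)=0$,
$$\chi(U)=\ch_2(U)-\tfrac12\,(cN+R).c_1(U)<0.\qedhere$$
\end{proof}

\section{Reduction to the case of $t\gg0$}\label{red}

We now combine the two tools. For rational $t\geq0$, let $\cS_t$ be the set of classes of $\mu_t$-semistable sheaves. By Lemma \ref{ray}, $\cS_\infty$ is the set of classes of $(\mu_N,\mu_H)$-semistable sheaves.

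\begin{pro}\label{cross}
Let $D=H_t$ with $t>0$ rational, or let $D=N$ and assume that $\kappa(S)\leq0$. If there is a $\mu_D$-semistable sheaf of class $v$, then there is a $(\mu_D,\mu_H)$-semistable sheaf of class $v$.
\end{pro}

\begin{proof}
By Lemma \ref{exchange}, there is a $\mu_D$-semistable sheaf $E$ of class $v$ that admits no exchange. Suppose that it has at least two Harder-Narasimhan factors $E_1,E_2$ for $(\mu_D,\mu_H)$. Set $W=\cHom(E_1,E_2)$, so that $\mu_D(W)=0$ and $\mu_H(W)<0$.

By Lemma \ref{ray}, both factors are $\mu_s$-semistable for some rational $s$, and we can take $s<t$ if $D=H_t$. Then $W$ is $\mu_s$-semistable. There are two cases.
\begin{itemize}
\item If $D=H_t$, then $\mu_s(W)=(1-\frac st)\mu_H(W)<0$ and $\mu_N(W)>0$.
\item If $D=N$, then $\mu_s(W)=\mu_H(W)<0$ and $\mu_N(W)=0$.
\end{itemize}
In both, $H^1(W)\neq0$ by Proposition \ref{H1}. This space injects into $\Ext^1(E_1,E_2)$, so $E$ admits an exchange, a contradiction.
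\end{proof}

\begin{pro}\label{mono}
If $0\leq s\leq t\leq\infty$, then $\cS_t\su\cS_s$.
\end{pro}

\begin{proof}
We may assume that $t$ is finite. Let $E$ be $\mu_t$-semistable of class $v$, and let $t_1$ be the left endpoint of $I(E)$. If $t_1\leq s$, we are done. Otherwise, Proposition \ref{cross} and Lemma \ref{ray} give a sheaf $E'$ of class $v$ such that $I(E')$ contains $t_1$ and has left endpoint $t_2<t_1$. We repeat the argument with $E'$. By Lemma \ref{walls}, after finitely many steps we reach an interval containing $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}]
If $E$ is $\mu_H$-semistable, the classes of its Harder-Narasimhan factors for $(\mu_N,\mu_H)$ have the required properties.

For the converse, we prove the following statement by induction on $m$, for all rational $s\geq0$ at once. Let $v_1,\dots,v_m\in\cS_\infty$ be ordered as in the theorem, let $v$ be their sum, and set
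$$g_k(t)=\mu_t(v_1+\dots+v_k)-\mu_t(v).$$
If $g_k(s)\leq0$ for all $k$, then $v\in\cS_s$.

Suppose that all the $\mu_N(v_i)$ are equal, as happens when $m=1$. Then the $\mu_s(v_i)$ are non-increasing, and $g_1(s)\leq0$ forces them to be equal. Each $v_i$ is in $\cS_s$ by Proposition \ref{mono}. Taking a direct sum shows that $v\in\cS_s$.

Otherwise, $g_k$ is strictly increasing for every $k<m$. Let $t\geq s$ be the smallest number at which one of these functions, say $g_k$, vanishes. It is rational. The classes $v_1+\dots+v_k$ and $v_{k+1}+\dots+v_m$ both have $\mu_t$-slope $\mu_t(v)$. Since $g_l(t)\leq0$ for all $l$, both satisfy the hypothesis at $t$. By induction they lie in $\cS_t$. Hence $v\in\cS_t\su\cS_s$.
\end{proof}

\section{Surfaces of Kodaira dimension at most $0$}\label{kappa0}

In this section, $\kappa(S)\leq0$. We show that $\cS_\infty$ is the set of basic classes, and then study the criterion that results.

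\subsection{Basic classes}

We begin with the minimal case.

\begin{lem}\label{minimal}
Write $N=p^*N_0$, and let $v$ be a class on $S_0$. There is a $\mu_{N_0}$-semistable sheaf of class $v$ if and only if $\Delta(v)\geq0$ and, in the ruled case, $\nu(v).f\in\bZ$.
\end{lem}

\begin{proof}
Suppose that $S_0$ is abelian or bielliptic. Then $N_0=p_*H$ is ample, so $\Delta\geq0$ is necessary. Conversely, every class with $\Delta\geq0$ contains a semistable sheaf for each polarization that is generic for it. For abelian surfaces, see \cite{Mukai} when $\Delta=0$ and \cite[Theorem 0.1]{Yab} when $\Delta>0$, taking direct sums for non-primitive classes. For bielliptic surfaces, see \cite[Theorem 1.1]{Nuer}. We apply this in a chamber whose closure contains $N_0$; the resulting sheaf is $\mu_{N_0}$-semistable.

Suppose that $S_0$ is ruled, and let $E$ be $\mu_f$-semistable. Its restriction to the generic fiber is of the form $\cO(a)^{\oplus r}$. After twisting, we may assume that $a=0$, so that $c_1(E)\in\bZ f$. If $L$ is a line bundle with $L.f=-1$, then $\pi_*(E\otimes L)=0$ and $R^1\pi_*(E\otimes L)$ has finite length. By Riemann-Roch,
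$$-r\Delta(E)=\ch_2(E)=\chi(E\otimes L)\leq0.$$
Conversely, up to a twist, every class as in the statement is that of a subsheaf of finite colength in the pullback of a bundle on $C$.
\end{proof}

The following comparison is standard; see \cite{NY} for much more precise results.

\begin{lem}\label{blowup}
Let $\beta:X\to X'$ be the blow-up of a point on a smooth projective surface, with exceptional curve $e$. Let $N'\neq0$ be a nef class on $X'$, and let $0\leq d<r$. The class $v=(r,\beta^*\gamma-de,\ch_2)$ contains a $\mu_{\beta^*N'}$-semistable sheaf if and only if $v'=(r,\gamma,\ch_2+d/2)$ contains a $\mu_{N'}$-semistable sheaf. Moreover,
$$\Delta(v')=\Delta(v)-\frac12\cdot\frac dr\left(1-\frac dr\right).$$
\end{lem}

\begin{proof}
The last formula is a direct computation. Both notions of semistability depend only on the restriction to $X\setminus e$.

If $E$ is semistable of class $v$, then $R\beta_*(E(e))$ has class $v'$ by Riemann-Roch. So the semistable sheaf $\beta_*(E(e))$ has class $v'+(0,0,\ell)$, where $\ell$ is the length of $R^1\beta_*(E(e))$.

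If $E'$ is semistable of class $v'$, the kernel of a surjection $\beta^*(E'^{\vee\vee})\to\cO_e^{\oplus d}$ is semistable of class $v+(0,0,\ell)$, where $\ell$ is the length of $E'^{\vee\vee}/E'$.

In both cases, we conclude by passing to a subsheaf of colength $\ell$.
\end{proof}

\begin{pro}\label{basic}
For a class $v$ on $S$, the following are equivalent: $v$ is basic; $v$ contains a $\mu_N$-semistable sheaf; $v\in\cS_\infty$.
\end{pro}

\begin{proof}
All three conditions are invariant under twisting by line bundles, so we may assume that $0\leq c_1.e_j<r$ for all $j$. The first two are then equivalent by Lemma \ref{blowup}, applied $n$ times, and Lemma \ref{minimal}. The last two are equivalent by Proposition \ref{cross}.
\end{proof}

\subsection{The existence criterion}

We say that $H$ is \emph{generic for $v$} if, in every $\mu_H$-semistable sheaf of class $v$, every subsheaf of slope $\mu_H(v)$ has total slope $\nu(v)$. This holds away from a locally finite set of walls \cite[Section 4.C]{HL}.

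\begin{proof}[Proof of Theorem \ref{main}]
If $E$ is $\mu_H$-semistable, the classes of its $\mu_N$-Harder-Narasimhan factors are basic by Proposition \ref{basic}, and they satisfy \eqref{partial}. The converse follows from Proposition \ref{basic} and Theorem \ref{reduction}.

Now let $H$ be generic for $v\in\cS_0$. For a $\mu_H$-semistable sheaf $E$ of class $v$, let $E_1,\dots,E_m$ be its Harder-Narasimhan factors for Gieseker stability, of ranks $r_k$. Choose $E$ so that $\sum\chi(E_k)^2/r_k$ is minimal, and suppose that $m\geq2$. The factors all have total slope $\nu(v)$, so $0\leq\Delta(E_1)<\Delta(E_2)$. Since $\chi(\cO_S)\leq0$,
$$\chi(E_1,E_2)=r_1r_2\left(\chi(\cO_S)-\Delta(E_1)-\Delta(E_2)\right)<0.$$
Thus there is a non-split extension $0\to E_2\to E'\to E_1\to0$.

We apply the proof of Lemma \ref{exchange} with $(\mu_H,\chi/\rk)$ in place of $(\mu_D,\mu_H)$. By minimality we are in the case of equality. So $E'$ has a subsheaf that injects into $E_1$ and has the same Hilbert polynomial. This splits the extension, a contradiction. Hence $E$ is Gieseker semistable.
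\end{proof}

\begin{remark}\label{finite}
Take a decomposition as in Theorem \ref{main}. Let $r_i$ be the rank of $v_i$, and set
$$\eta_i=\nu(v_i)-\nu(v),\qquad s_i=\eta_i.H,\qquad a_i=\eta_i.N,\qquad \xi_i=\eta_i-\frac{s_i}{N.H}N.$$
Then $\xi_i.H=0$. Summation by parts turns \eqref{disc} into
\begin{equation}\label{positive}
2r\Delta(v)=\sum_ir_i\left(2\Delta(v_i)-\xi_i^2+\frac{N^2s_i^2}{(N.H)^2}\right)+\frac{2}{N.H}\sum_{k<m}(a_k-a_{k+1})\,u_k,
\end{equation}
where $u_k=-\sum_{i\leq k}r_is_i\geq0$ by \eqref{partial}. Every term on the right is non-negative, and $a_k-a_{k+1}\geq1/r^2$. So \eqref{positive} bounds all the $\Delta(v_i)$, $\xi_i$ and $s_i$ explicitly, and the criterion is a finite test.
\end{remark}

\subsection{The sharp Bogomolov inequality}

Let $V=\bQ f$ if $\kappa(S)=-\infty$, and $V=p^*\Num(S_0)_\bQ$ if $\kappa(S)=0$. Write $\bar x$ for the image of $x$ in $\Num(S)_\bQ/V$, and let $\Lambda$ be the image of $\Num(S)$. It is a lattice of rank $n+1$ in the first case and $n$ in the second. Set
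$$q(\bar x)=\min\{-\xi^2\mid\xi\in x+V,\ \xi.H=0\}.$$
Explicitly,
$$q(\bar x)=\begin{cases}-x^2+2(x.H)(x.f)/(H.f)&\text{if }\kappa(S)=-\infty,\\ -x^2-(x.H)^2/N^2&\text{if $\kappa(S)=0$ and $x\in\sum\bQ e_j$.}\end{cases}$$
For $x$ as in these formulas, the minimum is attained at $\iota(\bar x)=x-\frac{x.H}{N.H}N$, which is linear in $\bar x$. By the Hodge Index Theorem, $q$ is a positive definite quadratic form.

\begin{defi}
For $\nu\in\Num(S)_\bQ$, let $\delta_H(\nu)$ be the minimum of $\frac12\sum w_i\,q(\lambda_i-\bar\nu)$ over all ways of writing $\bar\nu=\sum w_i\lambda_i$ as a convex combination of points $\lambda_i\in\Lambda$.
\end{defi}

The minimum is attained, with rational weights, at the vertices of a Delaunay cell of $(\Lambda,q)$ containing $\bar\nu$. Indeed, these cells are the projections of the lower faces of the convex hull of the points $(\lambda,q(\lambda))$.

\begin{thm}\label{delaunay}
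The smallest discriminant of a $\mu_H$-semistable sheaf of total slope $\nu$ is $\delta_H(\nu)$.
\end{thm}

\begin{proof}
Let $v\in\cS_0$ have total slope $\nu$. Decompose it as in Theorem \ref{main}, and write $\nu_i=\nu(v_i)$. Since $N\in V$, equation \eqref{positive} gives
$$2\Delta(v)\geq\sum_i\frac{r_i}{r}\left(2\Delta(v_i)+q(\bar\nu_i-\bar\nu)\right).$$
Round each coordinate $\nu_i.e_j$ at random to an adjacent integer, in such a way that its mean is unchanged. Since $v_i$ is basic, this defines a random point $X_i\in\Lambda$ with mean $\bar\nu_i$. On the span of the $e_j$ we have $q(\bar x)\leq-x^2$. So the expectation of $q(X_i-\bar\nu_i)$ is at most $\sum_j\epsilon_j(1-\epsilon_j)\leq2\Delta(v_i)$, where the $\epsilon_j$ are those of $v_i$.

Let $X$ be equal to $X_i$ with probability $r_i/r$. Its mean is $\bar\nu$, and by the displayed inequality the expectation of $q(X-\bar\nu)$ is at most $2\Delta(v)$. This proves that $\Delta(v)\geq\delta_H(\nu)$.

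Conversely, take rational $w_i>0$ and $\lambda_i\in\Lambda$ attaining the minimum, and set $\nu_i=\nu+\iota(\lambda_i-\bar\nu)\in\Num(S)+V$. For sufficiently divisible $r$, the triples $v_i=rw_i(1,\nu_i,\nu_i^2/2)$ are basic classes with the same $\mu_H$-slope. They lie in $\cS_\infty\su\cS_0$, so their sum lies in $\cS_0$. This sum has total slope $\nu$, and its discriminant is $\delta_H(\nu)$ by \eqref{disc}.
\end{proof}

\begin{remark}
If $S$ is an abelian or bielliptic surface blown up at one point, then
$$\delta_H(\nu)=\frac{\epsilon_1(1-\epsilon_1)}{2}\cdot\frac{H^2}{(p_*H)^2}.$$
In the cases treated in \cite{Yruled,Ygenus1}, the lattice $\Lambda$ also has rank $1$, and $\delta_H$ is Yoshioka's bound.
\end{remark}

\subsection{The inequality does not decide existence}\label{example}

Let $C$ be an elliptic curve, let $S_0=C\times\bP^1$, and let $\sigma$ be the class of $C\times\{pt\}$. Choose a smooth irreducible curve of class $2\sigma+2f$, and let $S$ be the blow-up of eight of its points lying in distinct fibers. The strict transform $\Gamma$ has $\Gamma^2=0$, so it is nef. It is also positive on every component of a fiber. Hence
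$$H=\Gamma+f=2\sigma+3f-\textstyle\sum e_j$$
is ample by the Nakai-Moishezon criterion.

\begin{pro}
Let $v=(2,\sum e_j,-3)$. There is a $\mu_H$-semistable sheaf of class $2v$, but there is none of class $v$.
\end{pro}

\begin{proof}
We have
$$\textstyle 2v=(2,\ 2\sigma+f,\ 1)+(2,\ -2\sigma-f+2\sum e_j,\ -7).$$
Both summands are basic and have $\mu_H=4$, so $2v\in\cS_0$.

The class $v$ is not basic, because $\Delta(v)=\frac12<1$. So if $v\in\cS_0$, then Theorem \ref{main} writes it as $v_1+v_2$ with both ranks equal to $1$. Set
$$\textstyle D=c_1(v_1)-c_1(v_2)=a\sigma+kf-\sum x_je_j.$$
The integers $a$ and $k$ are even, $a>0$, and $D.H\leq0$. Also $-D^2\leq4$ by \eqref{disc}. Therefore
$$\textstyle a^2+\sum(x_j-a/2)^2=-D^2+a\,(D.H)\leq4.$$
This forces $a=2$, all $x_j=1$, and $D.H=0$. But then $D.H=2k-2$, so $k=1$, a contradiction.
\end{proof}

\section{Elliptic surfaces}\label{kappa1}

We now assume that $\kappa(S)=1$ and $g(C)\geq1$, and that $\pi:S\to C$ has a section and integral fibers. Here $\cS_\infty$ can be described by spectral curves.

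\subsection{Spectral divisors}

Fix coprime integers $a>0$ and $b$. Let $Y\to C$ be the relative moduli space of stable sheaves $\cP_y$ of rank $a$ and degree $b$ on the fibers of $\pi$. By \cite[Theorem 1.2 and Section 4]{Br}, $Y$ is a relatively minimal elliptic surface, and a tautological sheaf on $S\times_CY$ defines an equivalence
$$\Phi:D^b(Y)\to D^b(S),\qquad\Phi(\cO_y)=\cP_y,$$
which is compatible with base change on $C$. The determinant and the section identify the generic fibers of $Y$ and $S$ \cite{Atiyah}, so $Y\cong S$ over $C$. In particular, the fibers of $Y$ are integral. We denote their class by $f$ as well.

\begin{defi}
Let $v$ be a class with $\mu_f(v)=b/a$. Its \textbf{spectral class} is $c_1(\Phi^{-1}(v))\in\Num(Y)$. We call $v$ \textbf{connected} if this is the class of an effective divisor with connected support.
\end{defi}

Note that $\Phi^{-1}(v)$ has rank $0$, and that the spectral class has fiber degree $r/a>0$.

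Let $E$ be a $\mu_f$-semistable sheaf with $\mu_f(E)=b/a$. Since $E$ is torsion-free, $\Ext^i(\cP_y,E)=0$ for all $y$ and all $i\neq1,2$. For general $y$ all these groups vanish, because $E$ is semistable on a general fiber. Thus $\widehat E=\Phi^{-1}(E)$ is locally a generically exact complex of vector bundles in degrees $-1$ and $0$, and so it is a pure one-dimensional sheaf. Let $\Sigma(E)$ be its fundamental cycle. This effective divisor is additive in short exact sequences of such sheaves $E$.

The elementary transformations in the next proof are those used in \cite{Br,Yell}.

\begin{lem}\label{spectral}
A connected class $v$ contains a $\mu_f$-semistable sheaf $E$ such that $\Sigma(E)$ has connected support.
\end{lem}

\begin{proof}
Write a connected effective divisor in the spectral class as the sum of a horizontal divisor $\Sigma_0\neq0$ and $l\geq0$ fibers. Let $G$ be a direct sum of line bundles on the components of $\Sigma_0$, with fundamental cycle $\Sigma_0$. We are free to choose $\chi(G)$. The derived restriction of $\Phi(G)$ to each fiber is an iterated extension of sheaves $\cP_y$. Hence $\Phi(G)$ is a $\mu_f$-semistable vector bundle, with spectral divisor $\Sigma_0$.

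We now show how to add a general fiber to the spectral divisor of a $\mu_f$-semistable sheaf $E$. Let $F$ be a general fiber of $\pi$, and choose a quotient $E|_F\to\cP_y$. Let $T$ be a stable sheaf on $F$ of rank $a'$ and degree $b'$, where $ab'-a'b=1$ and $0\leq a'<a$. Since $\chi_F(\cP_y,T)=1$, there is a non-zero map $\cP_y\to T$.

This map is surjective. That is clear if $a'=0$, when $T$ is a point. Otherwise, the image has rank at most $a'$ and slope in $(b/a,b'/a']$. The only fraction in this interval with denominator at most $a'$ is $b'/a'$, so the image is $T$.

The kernel of $E\to T$ is $\mu_f$-semistable. On the corresponding fiber of $Y$, the object $\Phi^{-1}(T)$ has rank $-\chi_F(\cP_y,T)=-1$. So the spectral divisor of the kernel is $\Sigma(E)$ plus that fiber.

We do this $l$ times, starting from $\Phi(G)$. The resulting sheaf $E$ has a connected spectral divisor of the right class. Each step changes $\chi(\widehat E)$ by a fixed integer, so $E$ has class $v$ for a suitable choice of $\chi(G)$.
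\end{proof}

\subsection{The existence criterion}

\begin{thm}\label{elliptic}
For any ample $H$, there is a $\mu_H$-semistable sheaf of class $v$ if and only if $v=v_1+\dots+v_m$ for connected classes $v_i$, where the pairs $(\mu_f(v_i),\mu_H(v_i))$ are lexicographically non-increasing and \eqref{partial} holds.
\end{thm}

\begin{proof}
Let $E$ be $(\mu_f,\mu_H)$-semistable. The connected components of $\Sigma(E)$ split $\widehat E$, and hence $E$, as a direct sum. The summands have connected classes and the same pair of slopes as $E$. Refining a decomposition from Theorem \ref{reduction} in this way preserves \eqref{partial}, so the condition is necessary.

For the converse, it is enough by Theorem \ref{reduction} to show that every connected class is in $\cS_\infty$. Take $E$ as in Lemma \ref{spectral}, and perform exchanges with $D=f$. They do not change $\Sigma(E)$, so by Lemma \ref{exchange} we may assume that $E$ admits none.

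Suppose that $E$ has more than one Harder-Narasimhan factor for $(\mu_f,\mu_H)$. By connectedness, there are $i<j$ such that $\Sigma(E_i)$ meets $\Sigma(E_j)$. There are two cases.
\begin{itemize}
\item The two divisors have a common horizontal component. Then there is a non-zero map $\widehat E_i\to\widehat E_j$ over the generic point of $C$, so $W=\cHom(E_i,E_j)$ has $\pi_*W\neq0$. For $s\gg0$, the sheaf $W$ is $\mu_s$-semistable of negative slope. Hence $H^1(W)\neq0$ by Proposition \ref{H1}(1).
\item They have no common horizontal component. Both have positive fiber degree, and their vertical components are whole fibers. Since they meet, $\chi(E_i,E_j)=-\Sigma(E_i).\Sigma(E_j)<0$.
\end{itemize}
In both cases $\Ext^1(E_i,E_j)\neq0$, so $E$ admits an exchange, a contradiction.
\end{proof}

\begin{remark}
Suppose that $S$ has Picard rank $2$, and let $\sigma$ be a section of $Y$. The effective classes of fiber degree $k=r/a$ are the $k\sigma+lf$ with $l\geq0$, and each contains a connected divisor. For $v$ with spectral class $k\sigma+lf$, we have
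$$r^2(\chi(\cO_S)-2\Delta(v))=\chi(v,v)=k^2\chi(\cO_S)-2kl.$$
So $v$ is connected if and only if $\Delta(v)\geq\frac12\chi(\cO_S)(1-a^{-2})$, where $a$ is the denominator of $\mu_f(v)$.
\end{remark}

\end{document}
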